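# Carathéodory sets in the polydisk: a counterexample and a corrected classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosiński and McCarthy recently stated that an algebraic subvariety of the polydisk is a Carathéodory set if and only if it is totally geodesic, if and only if it is a graph over a product of disks and Roman surfaces. We show that the last equivalence is false: tubes over simplices give indecomposable examples in every dimension. We then give a self-contained proof that the first equivalence holds and that these tubes are the only missing factors.

## 1. Introduction

Let $\rho$ be the pseudohyperbolic distance on $\mathbb D$. An analytic subvariety $V\subset\mathbb D^N$ is a *Carathéodory set* if every holomorphic $f:V\to\mathbb D$ satisfies
$$\rho(f(p),f(q))\le\max_j\rho(p_j,q_j)\qquad(p,q\in V).$$
It is *totally geodesic* if any two of its points lie on a *geodesic* in $V$, that is, a holomorphic map $\mathbb D\to V$ one of whose coordinates is an automorphism of $\mathbb D$.

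**Previous results.** Agler and McCarthy [AM] showed that polynomially convex subsets of the bidisk with the norm-preserving extension property are retracts. Curves in higher polydisks were treated in [KM1, Ma]. Kosiński and Zwonek [KZ] introduced Carathéodory sets and found one in $\mathbb D^3$ that is not a retract.

Kosiński and McCarthy [KM, Definitions 2.8 and 2.10] generalized that example. A *Roman surface* is the intersection with $\mathbb D^n$ of the graph of functions
$$\alpha_j(x,y)=\tau_j\frac{a_jx+b_jy+xy}{1+\bar b_jx+\bar a_jy},\qquad 3\le j\le n.\tag{1}$$
Here $|\tau_j|=1$, the numbers $1,|a_j|,|b_j|$ satisfy the strict triangle inequalities, and $a_j+b_j\omega=\eta$ for some $\omega,\eta\in\mathbb T$ independent of $j$. Their main theorem [KM, Theorem 1.4] asserts that for an algebraic $V$ other than a point the following are equivalent:

- **(i)** $V$ is a Carathéodory set.
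- **(ii)** $V$ is totally geodesic.
- **(iii)** After an automorphism of $\mathbb D^N$, $V$ is a graph over a product of disks and Roman surfaces.

**New results.** We cannot prove that theorem as stated, because it is false. Identify $\mathbb D$ with the upper half-plane $\mathbb H$ by a Cayley transform, and define the algebraic subvariety
$$\mathcal S_d=\Big\{(x_S)_{\emptyset\ne S\subset\{1,\dots,d\}}\in\mathbb H^{2^d-1}:\ x_S=\prod_{j\in S}x_{\{j\}}\Big\}.$$
Up to automorphism, $\mathcal S_1$ is a disk and $\mathcal S_2$ is a Roman surface.

**Theorem A.** *Each $\mathcal S_d$ is totally geodesic and is not biholomorphic to a product of two manifolds of positive dimension. In particular*
$$\mathcal S_3=\{(x,y,z,xy,xz,yz,xyz)\}\cap\mathbb H^7$$
*satisfies (i) and (ii) but not (iii).*

The example contradicts [KM, Lemma 4.13], which says that two "bounding" functions depend on equal or disjoint pairs of variables. Here $xy$, $xz$ and $yz$ are all bounding. Since [KM] proves (i)⇒(ii) by way of (iii), that implication also needs a new proof.

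**Theorem B.** *Let $V\subset\mathbb D^N$ be an analytic subvariety with at least two points, contained in an algebraic set of the same dimension. Then (i) and (ii) are equivalent to each other and to:*

- **(iii′)** *After an automorphism of $\mathbb D^N$, $V$ is a graph over a product of disks, Roman surfaces and varieties $\mathcal S_d$ with $d\ge3$.*

This covers every algebraic $V$. The statement of [KM] is therefore true when $\dim V\le2$ or $N\le6$, and false for every $N\ge7$.

We use no result of [KM]. The maximum principle reduces the problem to the unit ball of a generic tangent space (§§3–4), and convex geometry splits that ball into factors (§5). The factors are identified in §§6–7. Rudin's rationality theorem, boundary regularity of Nash functions and Puiseux expansions, all used in [KM], are not needed.

**Conventions.** We use disk or half-plane coordinates as convenient. "Real" points and rational functions, and conjugate points, refer to half-plane coordinates. We write $x_A=\pi_A(x)=(x_j)_{j\in A}$, and $\operatorname{hm}(x,I)$ for the harmonic measure of an open boundary arc $I$.

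In disk coordinates put $\|x\|=\max_j|x_j|$ and $\theta_j=dx_j/(1-|x_j|^2)$. For a tangent vector put $\|v\|=\max_j|\theta_j(v)|$. The *active set* $A(x)$ or $A(v)$ consists of the indices attaining the maximum. At regular points of a Carathéodory set,
$$|df(v)|\le(1-|f|^2)\,\|v\|\qquad\text{for all holomorphic } f:V\to\mathbb D.\tag{2}$$
A submanifold is *irredundant* if each index is the only active index of some tangent vector.

## 2. The models

The Schwarz–Pick lemma gives (ii)⇒(i). Total geodesy clearly passes to graphs. It also passes to products: if $\gamma_c(0)=p_c$ and $\gamma_c(r_c)=q_c$ with $r_c\ge0$, use the maps $\gamma_c(r_c\lambda/r)$, where $r=\max r_c$. So (iii′)⇒(ii) follows from this section.

### 2.1. Proof of Theorem A

Let
$$\mathcal T_d=\Big\{w\in\mathbb C^{d+1}:\ \sum_{j=0}^dw_j=i\pi,\ \operatorname{Im}w_j>0\Big\},\qquad w_S=\sum_{j\in S}w_j.$$
If $x,y,xy\in\mathbb H$, then $\arg xy=\arg x+\arg y$. Hence $w\mapsto(e^{w_S})_S$ is a biholomorphism $\mathcal T_d\to\mathcal S_d$.

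*Total geodesy.* We use the standard duality for extremal disks in convex tubes (see [RWK, Z]). Fix $p\ne q$ in $\mathcal T_d$. Let $\Delta=\{y\in[0,\infty)^{d+1}:\sum y_j=\pi\}$. For measurable $u:\mathbb T\to\Delta$ put
$$f_u(\lambda)=\operatorname{Re}p+i\int_{\mathbb T}\frac{\zeta+\lambda}{\zeta-\lambda}\,u(\zeta)\,\frac{|d\zeta|}{2\pi}.$$
The sets $K_r=\{(\operatorname{Im}f_u(0),f_u(r))\}_u$ are compact and convex, and vary continuously with $r\in[0,1)$. They lie in the affine space $\{\sum y_j=\pi,\ \sum w_j=i\pi\}$.

The point $\xi=(\operatorname{Im}p,q)$ is not in $K_0$. It lies in some $K_r$, since by convexity a holomorphic disk in $\mathcal T_d$ joins $p$ to $q$. Take the least such $r$ and a corresponding $u$. Then $f_u$ maps $\mathbb D$ into $\mathcal T_d$ and passes through $p$ and $q$.

Separate $\xi$ from $K_{r'}$ and let $r'\uparrow r$. This gives a nonconstant affine functional that is maximized on $K_r$ at $\xi$. Thus for almost every $\zeta$, the point $u(\zeta)$ maximizes $\sum h_j(\zeta)y_j$ over $\Delta$, where the functions
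$$h_j(\zeta)=a_j+\operatorname{Re}\Big(b_j\frac{\zeta+r}{\zeta-r}\Big),\qquad a_j\in\mathbb R,\ b_j\in\mathbb C,$$
are not all equal. Two different $h_j$ agree at no more than two points of $\mathbb T$.

Group the indices into classes with equal $h_j$. Divide $\mathbb T$ into maximal arcs, each labelled by the class on which $h_j$ is largest. Every class occurs, because $\int u_j>0$. No two labels occur in the cyclic pattern $abab$, since that would give four sign changes.

It follows that some label $S$ occurs exactly once. Indeed, if a label repeats, take two equally labelled arcs with the fewest arcs between them. Any label between them occurs only once.

Then $\operatorname{Im}(f_u)_S=\pi\operatorname{hm}(\cdot,I)$ for a proper arc $I$. Replacing $S$ by its complement if necessary, assume $0\notin S$. The coordinate $\exp (f_u)_S$ is a conformal map $\mathbb D\to\mathbb H$, so $f_u$ gives a geodesic.

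*Irredundancy at every point.* Fix $p$ and $S$. Put $c_j=\operatorname{Im}p_j/\operatorname{Im}p_S$ for $j\in S$, and $c_j=-\operatorname{Im}p_j/(\pi-\operatorname{Im}p_S)$ for $j\notin S$. The map $\zeta\mapsto p+(\zeta-p_S)c$ sends the strip $0<\operatorname{Im}\zeta<\pi$ into $\mathcal T_d$, with $w_S=\zeta$. For every other $S'\subset\{1,\dots,d\}$, the function $w_{S'}$ is affine in $\zeta$ with slope in $(-1,1)$. By Schwarz–Pick, $S$ is the only active index of the vector $c$.

*Indecomposability.* Letting $q\to p$ and applying Montel's theorem to the geodesics shows that the Kobayashi–Royden metric of $\mathcal S_d$ is $\|v\|$. On a product, this metric is the maximum of the metrics of the factors. By irredundancy, each $dw_S$ would then lie in the cotangent space of one factor. Applying this to $dw_i$, $dw_j$ and $dw_i+dw_j$ puts all of $dw_1,\dots,dw_d$ in the same factor. ∎

### 2.2. Triangles and Roman surfaces

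A rational function $\alpha(x,y)$ of bidegree $(1,1)$ has at most two base points in $\mathbb P^1\times\mathbb P^1$, and they differ in both coordinates. If $\alpha$ is real and vanishes at $0\in\mathbb D^2$, its numerator is the reflection of its denominator, so it has the form (1). Its real base points are then the points $(-\eta\bar\omega,-\eta)$ with $\omega,\eta\in\mathbb T$ and $a+b\omega=\eta$.

So the definition of a Roman surface says that *each $\alpha_j$ has two real base points, and one base point is common to all the $\alpha_j$.*

If we move two real base points to $(0,\infty)$ and $(\infty,0)$, then $\alpha$ becomes a real Möbius function of $xy$. After automorphisms of $\mathbb H$ its graph is therefore $x_1x_2x_3=\pm1$. Replacing each $x_j$ by $-1/x_j$ changes the sign, so we obtain
$$x_1x_2x_3=-1,\qquad \sum_{j=1}^3\operatorname{hm}(x_j,I_j)=1,\qquad I_j=(-\infty,0).\tag{3}$$
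Three pairwise independent coordinates on $V$ form a *triangle* if they satisfy (3) after automorphisms.

We will also use that a holomorphic germ $f(x,y)$ which is Möbius in each variable is rational of bidegree $(1,1)$. To see this, solve for $f(x,y)$ using its cross-ratio with three functions $f(x,y_k)$.

**Proposition 2.1.** *Roman surfaces are totally geodesic.*

*Proof.* Move the common base point to $(\infty,\infty)$. Each coordinate $x_j$ becomes a ratio of real linear forms on $\mathbb P^2\supset\mathbb C^2$, that is, the projection from a real point $c_j$. The surface is $\{z\in\mathbb P^2:x_j(z)\in\mathbb H\text{ for all }j\}$.

Let $p\ne q$ be points of it, and let $k$ maximize $\rho(x_k(p),x_k(q))$. The real lines $p\bar p$ and $q\bar q$ contain no $c_j$. If they coincide, one half of that line is the required geodesic.

Otherwise no three of $p,\bar p,q,\bar q,c_k$ are collinear, so these points lie on a smooth real conic. On it, $\lambda=x_k$ is a global coordinate and each $x_j$ is a real rational function of degree at most 2. In disk coordinates centred at $p$ we thus have $x_j=\lambda m_j(\lambda)$, where $m_j$ has degree at most 1 and is unimodular on $\mathbb T$. Since $|m_j|\le1$ at $q$, we have $|m_j|\le1$ on $\mathbb D$. So the half $|\lambda|<1$ of the conic is the required geodesic. ∎

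## 3. Reduction to one tangent space

From now on $V$ is a Carathéodory set as in Theorem B. It is connected, so $d=\dim V\ge1$. Let $Y_A$ be the Zariski closure of $\pi_A(V)$ in $(\mathbb P^1)^A$. Then $\dim Y_A\le d$.

The first lemma is P. Thomas's argument from [AM], which is also the starting point of [KM].

**Lemma 3.1.** *Let $0\in V$. Let $v\ne0$ be a point of $V$, or a tangent vector at $0$ if $0$ is regular. If $\emptyset\ne A\subset A(v)$, then $\mathbb Cv_A\subset Y_A$.*

*Proof.* Put $\omega=v/\|v\|$ and $\phi(x)=|A|^{-1}\sum_{j\in A}\bar\omega_jx_j$. Suppose some $\zeta\in\mathbb T$ is not in $\overline{\phi(V)}$. Then $\phi(V)$ lies in a simply connected proper subdomain of $\mathbb D$. Its Riemann map $g$ with $g(0)=0$ satisfies $|g'(0)|>1$ and $|g(\lambda)|>|\lambda|$ for $\lambda\ne0$. So $g\circ\phi$ violates the Carathéodory property at $v$.

Hence $\mathbb T\subset\overline{\phi(V)}$, which forces $\mathbb T\omega_A\subset Y_A$. ∎

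**Lemma 3.2.** *$V$ is irreducible.*

*Proof.* Let $V_0$ be a $d$-dimensional irreducible component, and suppose $0\in V\setminus V_0$. The sets $Z_A=\{x\in V_0:\mathbb Cx_A\subset Y_A\}$ are cut out by polynomials. Choose a polynomial $h$, not identically zero on $V_0$, that vanishes on each $Z_A\ne V_0$. Let $|x|$ be the Euclidean norm. For small $\varepsilon>0$,
$$\psi=\varepsilon(\log|h|+|x|^2)-\log\|x\|$$
attains its maximum on $V_0$, because its upper limit as $\|x\|\to1$ is at most a constant times $\varepsilon$.

Let $q$ be a maximum point and $A=A(q)$. Then $q\in Z_A$ by Lemma 3.1, and $h(q)\ne0$, so $Z_A=V_0$. The lines through $0$ in $Y_A$ form a variety of dimension less than $d$. So $V_0$ contains a complex curve through $q$ on which the line $\mathbb Cx_A$ is constant. Near $q$ on this curve, $\log\|x\|$ is harmonic, and $\psi$ is subharmonic and nonconstant. This contradicts the maximum principle. ∎

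Let $X$ be the Zariski closure of $V$ in $(\mathbb P^1)^N$. Let $X^\circ$ be a dense Zariski open set of smooth points on which every $\pi_A$ is a submersion into the smooth part of $Y_A$.

The covectors $dx_j$ define the same matroid at all points of $X^\circ$. We use its terms *independent*, *rank*, *spanning* and *circuit* (minimal dependent set) for sets of indices. Two elements of a set $A$ are in the same *component* if some circuit in $A$ contains both. The span of $A$ is the direct sum of the spans of its components.

The next lemma is a variant of [KM, Lemma 4.4].

**Lemma 3.3.** *Let $0\in V\cap X^\circ$, and let $v\ne0$ be a vector in $T_0V$ or a point of $V\cap X^\circ$. Suppose $A=A(v)$ is spanning. Then $V$ contains a geodesic $\gamma$, tangent to $v$ or passing through $v$ respectively, with $\gamma(0)=0$ and $\gamma_A(\lambda)=\lambda v_A/\|v\|$.*

*Proof.* Put $\omega=v_A/\|v\|$. The map $\pi_A:X^\circ\to Y_A$ is locally biholomorphic. So by Lemma 3.1, the set $\{x\in V:x_A=\lambda\omega\text{ for some }\lambda\}$ is a smooth curve with local coordinate $\lambda$ near $0$, and also near $v$ if $v$ is a point. Let $\Sigma$ be its irreducible component through $0$ in the first case and through $v$ in the second.

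On $\Sigma\setminus\{\lambda=0\}$ put $G=\max_{k\notin A}|x_k/\lambda|$. Then $G<1$ somewhere. Let $\tau\in T_0V$ be the unique vector with $\tau_A=\omega$.

Suppose $G(x)=1$, with the maximum attained at $k$. By Lemma 3.1 the line through $x_{A\cup\{k\}}$ lies in $Y_{A\cup\{k\}}$, and hence in its tangent space at $0$. So $x_k=\tau_k\lambda$ and $|\tau_k|=1$. This equation cannot hold identically on $\Sigma$.

Thus $\{G=1\}$ is discrete and does not separate $\Sigma$. It follows that $G\le1$, that is, $\|x\|=|\lambda|$ on $\Sigma$. Now $\lambda:\Sigma\to\mathbb D$ is proper, and its fibre over $0$ is one unramified point. Its inverse is $\gamma$. ∎

For $p\in V\cap X^\circ$, let $E=E(p)$ be a minimal set of indices such that $\|v\|=\max_{j\in E}|\theta_j(v)|$ on $T_pV$.

**Lemma 3.4.** *If $p=0$, then $\|x\|=\|x_E\|$ on $V$. In particular $\pi_E:V\to\mathbb D^E$ is proper. If $\pi_E(V)$ lies in a connected closed $d$-dimensional complex submanifold $M\subset\mathbb D^E$, then $V$ is a graph over $M$.*

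*Proof.* Let $h_0$ be a polynomial vanishing on $V\setminus X^\circ$ but not on $V$. If the first claim fails, there is $q\in V$ with $\|q\|>\|q_E\|$ and $h_0(q)\ne0$. Fix $j\in A(q)$.

By Hahn–Banach, $\theta_j=\sum_{i\in E}c_i\theta_i$ on $T_0V$ with $\sum|c_i|\le1$. So there are $i\in E$ and $\eta\in\mathbb T$ such that $v_i=\eta v_j$ for every $v\in T_0V$ with $j\in A(v)$. Put $h=(x_i-\eta x_j)h_0$. Then $h(q)\ne0$.

Let $x^*$ maximize $|h|e^{|x|^2}$ on the compact set $\{x\in V:x_j=q_j,\ \|x\|=\|q\|\}$. The set $A=A(x^*)$ is spanning. Otherwise the fibre of $\pi_A$ through $x^*$ would have positive dimension and would lie locally in this compact set, contradicting the maximum principle.

Lemma 3.3 now gives a geodesic $\gamma$ through $0$ and $x^*$ with $j\in A(\gamma'(0))$. Then $\gamma_i'(0)=\eta\gamma_j'(0)$, so $\gamma_i=\eta\gamma_j$ by the Schwarz lemma. Hence $h(x^*)=0$, a contradiction.

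Finally, $\pi_E:V\to M$ is a branched covering whose fibre over $0$ is one unramified point. So it is biholomorphic. ∎

## 4. Generic points

Call $p\in V\cap X^\circ$ *generic* if it avoids finitely many closed nowhere dense sets, which are specified in the next three proofs. Fix a generic $p$, and put $L=T_pV$ and $E=E(p)$. The first two proofs are elementary forms of Mori's bend-and-break argument [Mo].

**Lemma 4.1.** *If $C$ is a circuit and $i,j\in C$, then $\theta_i(v)/\theta_j(v)$ takes only finitely many values among the $v\in L\setminus\{0\}$ with $C\subset A(v)$.*

*Proof.* The variety $Y_C$ is a hypersurface $\{F=0\}$. Split $C$ into nonempty sets $I$ and $J$. Both are independent. If $F(p_I,\overline{p_J})$ vanished for an open set of $p$, polarization would give $F(p_I,\overline{q_J})=0$ for all nearby $p,q\in V$, and hence $F=0$. We may therefore require $F(p_I,\overline{p_J})\ne0$ for all such splittings. In disk coordinates centred at $p$, this says that $Y_C$ has no point whose coordinates are all $0$ or $\infty$, with both values occurring.

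The lines through $0$ in $Y_C$ whose direction has no zero coordinate form an algebraic subset of the affine variety $(\mathbb C^*)^C/\mathbb C^*$. If this subset is infinite, it is noncompact. Then along some sequence of these lines, the ratio of two consecutive coordinates, ordered by modulus, tends to infinity. Dividing by the geometric mean of those two moduli produces a forbidden limit point. So the subset is finite, and Lemma 3.1 finishes the proof. ∎

**Lemma 4.2.** *A three-element circuit $C\subset E\cap A(v)$ is a triangle.*

*Proof.* The set of points at which $C$ is contained in some active set is closed. We require $p$ to avoid its boundary.

Write $C=\{1,2,3\}$ and $Y=Y_C$. By Lemma 3.1, for every $q\in V$ near $p$, the points $q_C$ and $\overline{q_C}$ are joined in $Y$ by a curve parametrized by three Möbius maps. By polarization these pairs are Zariski dense in the product of $Y$ and its conjugate. So $Y$ is real, and the constructible set of pairs joined by such a curve is dense in $Y\times Y$.

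Take $a\ne b$ in $Y$ near $p_C$ with $a_1=b_1$. Approximate $(a,b)$ by pairs $(a^n,b^n)$ joined by curves
$$x_j=\frac{a_j^n+\lambda c_j^nb_j^n}{1+\lambda c_j^n},\qquad c_2^n=1,\qquad c_j^n\to c_j\in\mathbb P^1.$$
In the limit we obtain a curve in $Y$ on which $x_1=a_1$ and $x_2$ is Möbius in $\lambda$. Near $p_C$, the surface $Y$ is a graph over each pair of coordinates, so $c_3\ne0,\infty$. Thus $x_3$ is locally a Möbius function of $x_2$ for fixed $x_1$.

By symmetry and §2.2, $x_3$ is a real rational function of $(x_1,x_2)$ of bidegree $(1,1)$. Minimality of $E$ gives the strict triangle inequalities in (1). ∎

Given a unit vector $v\in L$, take disk coordinates with $p=0$ and $\theta_j(v)=1$ for $j\in A(v)$. If $C\subset A(v)$ is a triangle, then $Y_C$ contains the diagonal. By (3), its three arcs partition $\mathbb T$. We label its indices by the chords $ab,bc,ca$ joining the three division points. Relation (3) becomes
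$$z_{ab}\,z_{bc}\,z_{ca}=1,\qquad z_{ab}=\frac{x_{ab}-a}{x_{ab}-b}.\tag{4}$$
We say that the indices $ab$ and $bc$ *meet at $b$*. A priori, an index may have different endpoints in different triangles.

**Lemma 4.3.** *Let $i_1,\dots,i_m\in A(v)$ be independent, with $m\ge2$. If $i_s$ meets $i_{s+1}$ at $e_s$ for all $s$ modulo $m$, then all the $e_s$ are equal.*

*Proof.* In coordinates that do not depend on $p$, put $\varphi_s(x)=(x-p_{i_s})/(1-\overline{p_{i_s}}x)$. Then $e_s/e_{s-1}=\varphi_s(a_s)/\varphi_s(b_s)$, where $a_s,b_s$ belong to the finite set of endpoints of arcs of triangles. The product of these ratios is 1. Unless $a_s=b_s$ for all $s$, this is a nontrivial real-analytic condition on $p$, which we exclude. ∎

## 5. The unit ball of the tangent space

From now on, active sets at $p$ are taken inside $E$. Let $K$ be the closed unit ball of $L$. Its set of extreme points is the compact set
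$$\Gamma=\{v:\|v\|=1,\ A(v)\text{ is spanning}\}.$$
Every $j\in E$ is active somewhere on $\Gamma$. A *block* is a component $G$ of $A(v)$ for some $v\in\Gamma$, together with the phases $(\theta_j(v))_{j\in G}$ up to a common factor. By Lemma 4.1 there are only finitely many blocks.

**Lemma 5.1.** *$\Gamma$ is connected.*

*Proof.* We prove this for the extreme points of any compact set $K=\{v\in\mathbb C^n:|\ell_j(v)|\le1\}$ defined by finitely many complex affine functions. Use induction on $n$.

For a unit functional $\phi$, let $K_\phi$ be the face on which $\operatorname{Re}\phi$ is maximal. Since disks are strictly convex, $K_\phi$ is the section of $K$ by a proper complex affine subspace. So $K_\phi\cap\Gamma$ is connected, and these sets cover $\Gamma$. A partition of $\Gamma$ into two nonempty closed sets would give such a partition of the connected sphere of functionals. ∎

Let $v\in\Gamma$, and let $S\subset A(v)$ be spanning, with components $S_1,\dots,S_k$. Write $v=\sum v^a$, where $v^a$ agrees with $v$ on $S_a$ and is annihilated by the other components. For $t\in\mathbb R^k$ put
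$$v(t)=\sum_ae^{it_a}v^a,\qquad \theta_j(v(t))=\sum_am_{ja}e^{it_a},\qquad m_{ja}=\theta_j(v^a).$$
Expanding $\theta_j$ in a basis chosen from $S$ shows:

> **(∗)** If $v(t)\in K$ and $j$ is active there, then all $S_a$ with $m_{ja}\ne0$ lie in one block of $v(t)$.

For a block $G$, normalize its phases to 1 and let $P_G=\operatorname{conv}\{\theta_j:j\in G\}$. By minimality of $E$, each $\theta_j$ is a vertex. We identify faces of $P_G$ with their index sets.

**Lemma 5.2.** *Let $G$ be a block of $v$ of rank $r$.*

1. *The polytope $P_G$ has real dimension $2r-2$. Equivalently, if $u\in L$ and $\theta_j(u)/\theta_j(v)$ is real on $G$, then it is constant on $G$.*
2. *If $r\ge2$, each facet of $P_G$ has two components $G_1,G_2$, whose ranks add up to $r$. Some point of $\Gamma$ has as its blocks $G_1$, $G_2$ and the other blocks of $v$.*

*Proof.* Normalize $\theta_j(v)=1$ on $A=A(v)$. Let $v'\in\Gamma$ be near $v$. Then $S=A(v')\subset A$, and by Lemma 4.1 the numbers $\theta_j(v')$ are constant on each component $S_a$. So $v'=v(t)$ with $t$ small. The functionals whose real part is maximized at $v'$ lie in
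$$C(S)=\sum_a\mathbb T\cdot\operatorname{cone}\{\theta_j:j\in S_a\}.$$
The real span of $S_a$ has dimension at most $2\operatorname{rank}S_a-1$. Call $S$ *full* if equality holds for every $a$. If $S$ is not full, $C(S)$ has measure zero.

For part 1, let $F=A$. For part 2, let $F$ be the union of the given facet and $A\setminus G$. In both cases $F$ is spanning; in the second, this follows from part 1 by counting dimensions. Call $S\subset F$ *good* if it is full, has the same real span as $F$, and is the active set of points of $\Gamma$ arbitrarily close to $v$. It suffices to prove that $F$ is good.

*Each $j\in F$ belongs to a good set.* Let $\phi$ be a point in general position in $\operatorname{cone}(F)$. Then $\operatorname{Re}\phi$ is maximized only at $v$. Approximate $\phi$ by functionals outside the null sets above, and take their maximizers in $\Gamma$. Along a subsequence, these have a fixed full active set $S$, and $\phi\in\operatorname{cone}(S)$. By general position, $S\cap F$ has the same real span as $F$. In part 1, this makes $S$ good.

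In part 2, $\phi$ is not interior to the closed set $C(A)$, so we choose the approximating functionals outside $C(A)$. Then $S\ne A$. Hence $S$ has more components than $A$, since otherwise all of $A$ would be active at $v(t)$. The real span of $S$ is therefore smaller than that of $A$, which forces $S\subset F$. So $S$ is good, and it arises by splitting $G$ into exactly two components.

In both cases the cones over the good sets cover $\operatorname{cone}(F)$. Since each $\theta_j$ spans an extreme ray, the claim follows.

*If $S$ is good and $j\in F$, then $m_{ja}\ge0$ for all $a$.* These numbers are real, and their sum is 1. Choose a small $t^0$ with $v(t^0)\in\Gamma$ and $A(v(t^0))=S$. If exactly two of them are nonzero, then
$$|\theta_j(v(t))|^2=1-2m_{ja}m_{jb}\big(1-\cos(t_a-t_b)\big).$$
This is less than 1 at $t^0$. So both coefficients are positive, and $|\theta_j(v(t))|\le1$ for all $t$. This settles the claim in part 2.

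In part 1, by (∗), an index with three or more nonzero coefficients can become active for small $t$ only where three of the $t_a$ coincide. That set has codimension 2 and does not separate a ball. Hence $v(t)\in K$ for all small $t$. Varying one $t_a$ gives $|m_{ja}e^{it_a}+1-m_{ja}|\le1$, so $m_{ja}\ge0$.

*Conclusion.* For good $S$, the cone $\{u\in L:\theta_j(u)\ge0\text{ for all }j\in F\}$ is therefore generated by the independent vectors $v^a$, whose sum is $v$. So these vectors do not depend on $S$. Each $j\in F$ lies in some good set, so exactly one of its coefficients $m_{ja}$ is nonzero. Thus $j$ is active at $v(t^0)$, and $S=F$. ∎

We write $G_1*G_2$ for a facet as in part 2. It is the join of $P_{G_1}$ and $P_{G_2}$. Each $G_s$ contains every index of $G$ that lies in its span.

**Lemma 5.3.** *There is a partition $E=\bigsqcup E_c$ into sets with independent spans, so that $L$ is the $\ell^\infty$-sum of spaces $L_c$ normed by the $E_c$, with the following properties.*

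- *Every $j\in E_c$ belongs to a block that spans $E_c$. Call such blocks **nodes**.*
- *Any two nodes of $E_c$ are joined by a chain of nodes in which consecutive ones have a common facet $G_1*G_2$.*

*Proof.* Let $v\in\Gamma$, and define $v(t)$ using $S=A(v)$. For each $j$ with exactly two nonzero $m_{ja}$, the set $|\theta_j(v(t))|=1$ is a periodic family, possibly empty, of hyperplanes $t_a-t_b=\text{const}$. Let $\sigma$ be the chamber of this arrangement that contains $0$. We call $\sigma$ the *cell* of $v$.

By (∗) and Lemma 4.1, a new index can become active inside $\sigma$ only on a locally finite union of subspaces of codimension 2. Hence $v(t)\in\Gamma$ on the whole convex polyhedron $\bar\sigma$.

Let $t$ lie in the relative interior of a face $\tau$ of $\bar\sigma$, possibly $\bar\sigma$ itself. Each hyperplane containing $\tau$ merges the corresponding two blocks at $v(t)$. Conversely, if $u$ is a derivative of $v(t)$ along $\tau$, then $\theta_j(u)/\theta_j(v(t))$ is purely imaginary for active $j$. By Lemma 5.2 it is constant on blocks.

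So the motions along $\tau$ are exactly the independent rotations of the blocks of $v(t)$. The active set is thus constant on the relative interior of $\tau$ and larger on its boundary. This relative interior is therefore the cell of $v(t)$.

The minimal faces of $\bar\sigma$ are parallel, so the spans of their blocks give one and the same decomposition of $L^*$. The set $\Gamma$ is a finite union of compact images of closed cells, and two that meet share a face. By Lemma 5.1, the decomposition is the same for all cells. Each $\theta_j$ is active somewhere on $\Gamma$ and so lies in one summand. This defines the $E_c$.

Now apply the same construction to $L_c$. Modulo simultaneous rotation, its cells are polyhedra whose minimal faces are vertices, namely the nodes. The vertices of such a polyhedron are connected by edges, so by Lemma 5.1 all nodes are. Along an edge there are two blocks. Differentiating at an endpoint shows that they form a facet of the node there. ∎

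## 6. Factors of dimension at least three

Call a subset of a block, of rank $r\ge2$, *complete* if its indices can be labelled bijectively by the chords joining $r+1$ points of $\mathbb T$, so that (4) holds for all triples of these points. Differentiating (4) at $p=0$ gives
$$\theta_{ab}=\frac{\xi_a-\xi_b}{\bar a-\bar b}\tag{5}$$
for affinely independent covectors $\xi_a$. So the matroid is that of the complete graph. (The same formula governs expansive motions of a convex polygon; compare [RSS].)

By Lemma 5.2, each facet of a complete block consists of two cliques with one common point. Conversely, fix one of the points $e$, list the others in cyclic order starting after $e$, and cut the list into two nonempty intervals. Adjoining $e$ to each interval gives two cliques, which we call a *split*.

Every split is a facet. Indeed, let $u$ have $\theta_j(u)=0$ on the first clique and $\theta_j(u)=i$ on the second. For $a$ in the first interval and $b$ in the second, (5) gives $\operatorname{Re}\theta_{ab}(u)=\operatorname{Im}\frac{b-e}{b-a}$, which is nonzero and has constant sign.

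**Proposition 6.1.** *Every block $A$ of rank $r\ge3$ is complete.*

*Proof.* Each ridge (face of codimension 2) of a polytope lies in exactly two facets. With Lemma 5.2 this gives a rule:

> If $G*H$ is a facet of $A$ and $G_1*G_2$ is a facet of $G$, then the other facet containing $G_1*G_2*H$ merges $H$ with $G_1$ or with $G_2$.

We use induction on $r$. Steps 1 and 2 show that components of facets are complete or singletons, and they produce a facet $T*k$ with the following property: for some point $e$ of $T$ and some new point $e_0$, the indices $k$ and $ec$ lie in a triangle with points $e_0,e,c$, for every point $c\ne e$ of $T$.

*Step 1: $r=3$.* Each facet has the form $T*k$, where $P_T$ is a polygon. Any three indices of $T$ form a triangle, by Lemma 4.2. By Lemma 4.3, an index outside $T$ that meets two indices of $T$ does so at their meeting point. So it cannot meet three. By the rule, $k$ meets one end of every edge of $P_T$. Thus $|T|\le4$, and $k$ meets exactly two indices of $T$, which are opposite if $|T|=4$.

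Suppose $T=\{1,2,3,4\}$ in cyclic order, and $k$ meets 1 and 3. The rule gives facets $T'*2$ and $T'*4$, where $T'$ is spanned by 1 and $k$. Besides the index 1, the indices 2 and 4 meet elements $l$ and $l'$ of $T'$, respectively. Neither is $k$. Also $l\ne l'$, since otherwise $l$ would meet 1, 2 and 4. So $T'=\{1,k,l,l'\}$, with both $l$ and $l'$ opposite to 1. This is absurd.

Hence $T$ is always a triangle. Call its points $e,a,b$, where $k$ meets $ea$ and $eb$ at $e$. The ridge $\{ea,ab,k\}$ gives a facet $T_a*ab$ with $T_a=\{ea,k,l\}$. Here $ab$ meets $ea$ and $l$, necessarily at $a$. So the points of $T_a$ are $e$, $a$ and some $e_0$. Likewise $eb$ and $k$ span a triangle $T_b$ with points $e,b,e_0'$.

This argument shows that, for any facet $T*k$, an index of $T$ met by $k$ has the same endpoints in $T$ as in the triangle it spans with $k$. The ridge $\{ea,eb,k\}$ gives another facet, say $T_a*eb$. Applied to this facet, the observation shows that $k$ has the same endpoints in $T_a$ and $T_b$. Thus $e_0=e_0'$.

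*Step 2: $r\ge4$.* If $G*H$ is a facet and $H$ has rank at least 2, splitting $H$ and applying the rule enlarges $G$. So every component of a facet lies in one of rank $r-1$, which is complete by induction. All components of facets are therefore complete or singletons, and there is a facet $T*k$.

By the rule, $k$ meets a chord in every split of $T$. No chord lies in all splits, so $k$ meets at least two chords. Any two chords met by $k$ share a point: otherwise we could join them by a third chord and contradict Lemma 4.3. By the same lemma, all these meetings occur at one point $e$ of $T$.

For a point $b\ne e$, split $T$ into the clique omitting $b$ and a single chord at $b$ that avoids $e$. Then $k$ must merge with that clique. The resulting complete block has one new point $e_0(b)$, and in it $k$ is the chord $e\,e_0(b)$. Given $b$ and $b'$, choose a point $c\notin\{e,b,b'\}$ of $T$. The triangle spanned by $k$ and $ec$ lies in both blocks, so $e_0(b)=e_0(b')$.

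*Step 3.* Multiplying the relations (4) for $e_0ec$, $e_0c'e$ and $ec'c$ gives the relation for $e_0c'c$. So $T*k$ lies in a complete set $A_0\subset A$ of rank $r$.

Suppose a facet lies in $A_0$. Cross a ridge $G_1*G_2*G_3$ to a facet in which $G_1$ and $G_2$ merge into $H$. Since $H$ is complete, some index of $G_1$ meets some index of $G_2$. As above, Lemma 4.3 shows that these two chords of $A_0$ share a point. So $G_1\cup G_2$ spans a clique of $A_0$. This clique is contained in $H$ and has the same cardinality. Hence the new facet lies in $A_0$.

The only other ridges are blocks $T$ of rank $r-1$. Such a ridge can be bypassed: the facets around a face $T_1*T_2$ of $T$ form a cycle in which $T$ is the only ridge of this kind. So all facets lie in $A_0$, and $A=A_0$. ∎

**Proposition 6.2.** *If $E_c$ has rank $r\ge3$, then $\pi_{E_c}(V)$ lies in a closed submanifold $M_c\subset\mathbb H^{E_c}$ biholomorphic to $\mathcal T_r$.*

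*Proof.* For a node $A$, let $\Lambda(A)$ be the multiplicative group of functions on $V$ generated by the nonzero constants and the $z_{ab}$. We claim that $\Lambda(A)$ does not depend on $A$.

Let $A$ and $A'$ have a common facet $G*H$. By (4), it suffices to show that each index of $G\cup H$ has the same endpoints in $A$ and $A'$, viewed as points on its own coordinate circle. This is clear within a component of rank at least 2. So let $H=\{i\}$; then $G$ has rank at least 2.

Choose a chord $j$ of $G$ containing the points at which $i$ is attached in $A$ and in $A'$. We obtain triangles $\{i,j,k\}\subset A$ and $\{i,j,k'\}\subset A'$. Let $I_i,I_j$ and $I_i',I_j'$ be their arcs. Then $I_j'$ is $I_j$ or the complementary arc.

Some split of $A$ contains $j$ and $k$ but not $i$. By Lemmas 5.2 and 3.3, there is a geodesic on which $x_j$ and $x_k$ are automorphisms and $x_i$ is not. In the normalization (3), write it as
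$$x_j=\lambda,\qquad x_k=m(\lambda),\qquad x_i=-\frac1{\lambda\,m(\lambda)}.$$
The increasing function $m$ is positive on $(-\infty,0)$, and no factor cancels in $x_i$. So $0<m(-\infty)<m(0)<\infty$. Thus $x_i$ maps $I_j$ bijectively onto $(0,\infty)$. Having degree 2, it maps the rest of the circle onto the whole circle.

On the other hand, $\operatorname{hm}(x_i,I_i')+\operatorname{hm}(x_j,I_j')<1$. So no boundary point of the geodesic has both $x_i\in I_i'$ and $x_j\in I_j'$. This forces $I_j'=I_j$ and $I_i'\subset I_i$. By symmetry $I_i'=I_i$, which proves the claim.

Fix a node. By (4), suitable logarithms of the functions $z_{ab}$ for the $r+1$ sides of its inscribed polygon define a map $w:V\to\mathcal T_r$. By the claim, each coordinate in $E_c$ has the form $x_j=e^{\ell_j(w)}$ after an automorphism of $\mathbb H$. Here $\ell_j$ is affine with integer linear part, and $0<\operatorname{Im}\ell_j<\pi$ on $w(V)$.

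Along a geodesic for this node, $\operatorname{Im}w$ approaches every vertex of the simplex $\Delta$. Hence $0<\operatorname{Im}\ell_j<\pi$ on all of $\mathcal T_r$. Take $M_c=\{(e^{\ell_j(w)})_{j\in E_c}:w\in\mathcal T_r\}$. It is a closed submanifold, because the side coordinates already embed $\mathcal T_r$ properly. ∎

## 7. Factors of dimension at most two

If $E_c$ has rank 1, it is a single index, and we put $M_c=\mathbb H$.

If $E_c$ has rank 2, let $\{i,j\}$ be any two-element active set of $L_c$. Such a pair exists and lies in a node, by §5. By Lemmas 5.3 and 4.2, we can list $E_c$, starting with $i,j$, so that each later index forms a triangle with two earlier ones. These relations define a closed submanifold of $\mathbb H^{E_c}$, which is the graph of real rational functions over an open subset of $\mathbb H^2$. Let $M_c$ be its component containing $\pi_{E_c}(V)$.

Lemma 3.4 now gives a biholomorphism
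$$\pi_E:V\longrightarrow\prod_cM_c.\tag{6}$$
The slice of $V$ through $p$ corresponding to one factor is a holomorphic retract of $V$, and hence a Carathéodory set. It lies in an algebraic set of its own dimension, namely a component of a fibre of $\pi_{E\setminus E_c}$ on $X$. So the next result identifies the two-dimensional factors.

**Proposition 7.1.** *If $\dim V=2$, then $V$ is biholomorphic to $\mathbb H^2$ or to an irredundant Roman surface.*

*Proof.* Delete, one at a time, any coordinate of the form $x_l=\phi(x_k)$ with $l\ne k$ and $\phi:\mathbb H\to\mathbb H$ holomorphic. This preserves the hypotheses. By (6), we may assume that $E$ consists of a single $E_c$ at every generic point.

If $k\in E(p)$, then $\{k,l\}$ is independent for all $l\ne k$. Otherwise $x_l=\phi(x_k)$ near $p$, and a geodesic with $k$ active would extend $\phi$ to $\mathbb H$.

Call $k$ a *boundary index* if $x_k$ is the only real coordinate at some point of $\overline V\cap X^\circ$, where $\overline V$ is the closure. Near such a point, $V=\{\operatorname{Im}x_k>0\}$. Since $\pi_{E(p)}$ is proper, boundary indices belong to $E(p)$ for every generic $p$.

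*Step 1: at some generic point, two boundary indices form an active set.* Take a two-element active set $\{i,j\}$ at $p$ and vary its relative phase. The boundary values of $(x_i,x_j)$ on the resulting geodesics fill an open subset of $\mathbb R^2$. So one of these geodesics has a boundary point $q\in X^\circ$, which we may assume has finite coordinates.

At $q$, the $x_k$ with $k\in E$ are real and have positive derivative along the geodesic. Their differentials therefore lie in an open real half-plane. Let $dx_1,dx_2$ be the two extreme ones. The other $x_k$ with $k\in E$ are real power series in $x_1,x_2$ with positive linear coefficients. So they take values in $\mathbb H$ on the wedge $\operatorname{Im}x_1,\operatorname{Im}x_2>0$ near $q$. By properness of $\pi_E$, this wedge lies in $V$.

Consequently, every other coordinate that is real at $q$, whether in $E$ or not, has differential $c_1dx_1+c_2dx_2$ with $c_1,c_2>0$. It follows that 1 and 2 are boundary indices. At $q+\varepsilon(i,i)$, the vector $(1,-1)$ has active set exactly $\{1,2\}$ among all $N$ indices. The same set is active for a nearby vector at a nearby generic point.

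Take that point as $p$. Then $V$ is a graph over a domain $\Omega\subset\mathbb H^2$ in the variables $x_1,x_2$, and the coordinates in $E$ are real rational functions.

*Step 2: boundary indices form triangles.* Let $i,j,k$ be distinct boundary indices. Near a boundary point at which only $x_i$ is real, write $x_k=f(x_i,x_j)$. At generic points all three indices lie in $E$, so the numbers
$$1,\qquad |f_{x_i}|\frac{\operatorname{Im}x_i}{\operatorname{Im}x_k},\qquad |f_{x_j}|\frac{\operatorname{Im}x_j}{\operatorname{Im}x_k}$$
satisfy the triangle inequalities. The last one therefore equals 1 when $x_i$ is real. Then $f(x_i,\cdot)$ is a local hyperbolic isometry, and hence Möbius. By analytic continuation of the Schwarzian derivative, $x_k$ is a Möbius function of $x_j$ along the fibres of $x_i$, locally on all of $X^\circ$.

By §2.2, each boundary index $k\ne1,2$ thus forms a triangle with 1 and 2. If $l$ is another such index, $x_l$ has degree 1 on a general fibre of $x_k$. That fibre is a $(1,1)$-curve, so it passes through a base point of $x_l$. Hence $x_k$ and $x_l$ share a base point. They do not share both, because they are independent.

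*Step 3: one base point is common to all.* Otherwise, three of these functions have as their base points the three pairs formed from three points $(a_s,b_s)$.

By (3), each condition $x_k\in\mathbb H$ reads
$$\operatorname{hm}(x_1,I)+\operatorname{hm}(x_2,J)<1.$$
Here, for a suitable ordering $(a,b),(a',b')$ of the base points, $I$ runs from $a$ to $a'$ and $J$ runs from $b'$ to $b$. Since 1 is a boundary index, some real point lies outside the closures of all the arcs $I$. Move it to $\infty$, and do the same for the arcs $J$.

All the arcs are now bounded intervals, so we can order the three points with $a_1<a_2<a_3$ and $b_1>b_2>b_3$. The arcs for the first two points are then strictly contained in those for the first and third. So the first inequality cannot become an equality while the second holds. This contradicts the definition of a boundary index.

*Step 4.* By §2.2, the boundary indices define a Roman surface, or $\mathbb H^2$ if there are only two. It is irredundant because these indices lie in $E$. Its base $M\subset\mathbb H^2$ contains $\Omega$, and is connected by Proposition 2.1.

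Each point of $M\cap\partial\Omega$ is the image of a point of $X\setminus X^\circ$, or of a point of $X^\circ$ at which two independent coordinates are real. These images lie in a semialgebraic set of real dimension at most 2, which cannot separate $M$. So $\Omega$ is dense in $M$.

In disk coordinates, the rational functions $x_k$ with $k\in E$ are bounded on $\Omega$. They therefore extend to holomorphic maps $M\to\mathbb D$. Properness of $\pi_E$ gives $\Omega=M$. ∎

## 8. Proof of Theorem B

Section 2 proved (iii′)⇒(ii)⇒(i). Assume (i). By (6) and Propositions 6.2 and 7.1, $V$ is biholomorphic to an irredundant product $M$ of disks, Roman surfaces and varieties $\mathcal S_r$. It remains to find the coordinates $y_l$ of $M$ among those of $V$.

Both $V$ and $M$ are Carathéodory sets. So (2) gives, on their common tangent bundle,
$$\max_j\frac{|dx_j|}{1-|x_j|^2}=\max_l\frac{|dy_l|}{1-|y_l|^2}.$$
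Fix $l$. By irredundancy, the $l$-th term on the right equals some $j$-th term on the left on an open set of tangent vectors. Then $x_j$ is locally a function of $y_l$, and this function is a hyperbolic isometry. By the identity theorem, $x_j=m_l(y_l)$ on $V$ for some $m_l\in\operatorname{Aut}\mathbb D$.

Irredundancy also shows that different $l$ give different $j$. So after an automorphism of $\mathbb D^N$, the $y_l$ are the first coordinates of $V$, and the remaining coordinates are holomorphic functions on $M$. This is (iii′). ∎
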